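\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bk}{{\boldsymbol k}}
\newcommand{\bj}{{\boldsymbol j}}
\newcommand{\bt}{{\boldsymbol t}}
\newcommand{\mF}{{\mathcal F}}
\newcommand{\mP}{{\mathcal P}}
\newcommand{\fS}{{\mathfrak S}}
\newcommand{\conn}{{\rm conn}}
\def\ov#1{\overline{#1}}
\def\br#1{\langle{#1}\rangle}

\begin{document}

\title[Large colour asymptotics of HOMFLY-PT polynomials]
{Large colour asymptotics of HOMFLY-PT polynomials by counting states}
\author{Claude}
\date{Autonomous unpublished manuscript}

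\begin{abstract}
We prove the generalized volume conjecture for the coloured HOMFLY-PT polynomials of an arbitrary knot at small complex angles, to all orders and for all but finitely many values of $a$. We also show that the Ooguri-Vafa free energy of an arbitrary link converges in every genus, on a polydisc that does not depend on the genus.
\end{abstract}
\maketitle

\section{Introduction}
Let $L=L_1\cup\dots\cup L_\ell$ be a framed oriented link in $S^3$. We use the variables
\[
a\in\C^\times,\qquad q=e^{\hbar/2},\qquad z=q-q^{-1},\qquad [k]=(q^k-q^{-k})/z.
\]
The framed HOMFLY-PT polynomial $\br{E}$ of a link diagram $E$ is normalized so that $\br{E_+}-\br{E_-}=z\br{E_0}$, a positive curl contributes a factor $a$, a disjoint circle contributes a factor $\delta=(a-a^{-1})/z$, and $\br{\emptyset}=1$. Symmetric functions are identified with linear combinations of closed braids in the annulus, the product being given by concentric juxtaposition \cite{Lukac,MM}. Decorating $L_j$ by a symmetric function $\phi_j$ and applying $\br{\cdot}$ gives a multilinear invariant $W_L(\phi_1,\dots,\phi_\ell)$.

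For a knot $K$ and a partition $\lambda$, the \emph{coloured HOMFLY-PT polynomial} is
\[
P_\lambda(a,q)=W_K(s_\lambda)/W_U(s_\lambda),
\]
where $s_\lambda$ is the Schur function and $U$ is the zero-framed unknot. It is a Laurent polynomial in $a$ and $q$ \cite{Morton:integrality}. The \emph{special polynomial} $\sigma(a)=P_{(1)}(a,1)$ satisfies $\sigma(1)=1$, so it has finitely many zeros. The generalized volume conjecture for these invariants is due to Fuji, Gukov and Su{\l}kowski \cite[Conjecture 1]{FGS}, following Aganagic and Vafa \cite{AV}. It predicts that, as $r\to\infty$ with $a$ and the \emph{angle} $u=\hbar r$ fixed,
\begin{equation}\label{eq:conjecture}
P_{(r)}(a,q)=\exp\left(\frac{1}{\hbar}\int\log y\,du+O(1)\right),
\end{equation}
where $(e^u,y)$ runs along the characteristic curve of the recurrence satisfied by $P_{(r)}$.

We shall construct $y$ from the \emph{Ooguri-Vafa partition function} \cite{OV}
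\[
Z_L=\sum_{\lambda^1,\dots,\lambda^\ell}W_L(s_{\lambda^1},\dots,s_{\lambda^\ell})
\prod_{j=1}^\ell s_{\lambda^j}\big|_{p_k=t_{k,j}},
\]
where $p_k$ is the $k$th power sum. The \emph{connected correlators} $F(\bk,\bj)$, for $\bk\in\Z_{>0}^n$ and $\bj\in\{1,\dots,\ell\}^n$, are the symmetric coefficients in
\[
\log Z_L=\sum_{n\ge1}\frac{1}{n!}\sum_{\bk,\bj}F(\bk,\bj)\prod_{i=1}^n\frac{t_{k_i,j_i}}{k_i}.
\]
They have expansions $F(\bk,\bj)=\sum_{g\ge0}\hbar^{2g-2+n}F_g(\bk,\bj)$, where $F_g(\bk,\bj)$ is a Laurent polynomial in $a$ (see \cite{LP} or Proposition \ref{prop:correlator} below). Replacing $F$ by $F_g$ in the series for $\log Z_L$ defines the \emph{genus-$g$ free energy} $\mF_g(\bt;a)$.

For a knot we omit $\bj$ and write $\rho_k=F_0(k)$, so that $\rho_1=(a-a^{-1})\sigma(a)$. Define power series $v(a,u)=u/\rho_1+\cdots$ and $y(a,u)=\sigma(a)+\cdots$ in $u$, with coefficients rational in $a$, by
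\begin{equation}\label{eq:def-y}
\sum_{k\ge1}\rho_k\,v^k=u,\qquad y=\frac{e^u-1}{(ae^u-a^{-1})\,v}.
\end{equation}
We write $c(\square)$ for the content of a box, i.e.~its column index minus its row index. We take the principal value of $\log\sigma(a)$, and the branches of $\log y$ and $\log P_\lambda$ that equal $\log\sigma(a)$ at $u=0$ and $|\lambda|\log\sigma(a)$ at $\hbar=0$ respectively.

\begin{theorem}\label{thm:main}
Let $K$ be a framed knot and let $A\subset\C^\times$ be a compact set containing no zero of $\sigma$. The following statements hold for all $a\in A$.
\begin{itemize}
\item[(1)] There are $C,\epsilon>0$, depending only on $K$ and $A$, with the following properties. The series $y$ defines a nowhere vanishing holomorphic function near $A\times\{|u|\le\epsilon\}$. For every partition $\lambda$ and every $\hbar\in\C$ with $|\hbar||\lambda|\le\epsilon$, we have $P_\lambda(a,q)\neq0$ and
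\begin{equation}\label{eq:content-product}
\Bigl|\log P_\lambda(a,q)-\sum_{\square\in\lambda}\log y(a,\hbar\,c(\square))\Bigr|
\le C|\hbar|^2|\lambda|^2.
\end{equation}
\item[(2)] Let $\mu$ be a non-empty partition and put $r\mu=(r\mu_1,r\mu_2,\dots)$. There are $C,\epsilon>0$, depending only on $K$, $A$ and $\mu$, and functions $S_k(a,u)$, holomorphic in $|u|\le\epsilon$ and bounded there by $C^kk!$, such that
\[
\Bigl|\log P_{r\mu}(a,q)-\sum_{k=0}^{l-1}\hbar^{k-1}S_k(a,\hbar r)\Bigr|\le C^l\,l!\,|\hbar|^{l-1}
\]
for all integers $l,r\ge1$ and all $\hbar$ with $0<|\hbar|r\le\epsilon$. The leading term is
\[
S_0(a,u)=\sum_i\int_0^{\mu_iu}\log y(a,u')\,du'.
\]
\item[(3)] Suppose that $\sum_{j=0}^J\alpha_j(a,q,q^r)P_{(r+j)}(a,q)=0$ for all large $r$, where the $\alpha_j$ are Laurent polynomials. Then $\sum_{j=0}^J\alpha_j(a,1,e^{u/2})\,y(a,u)^j=0$.
\end{itemize}
\end{theorem}

Garoufalidis, Lauda and L\^e \cite{GLL} showed that every knot has a non-trivial recurrence as in (3). Thus (2) with $\mu=(1)$, together with (3), proves \eqref{eq:conjecture} for every knot, every $a$ with $\sigma(a)\ne0$, and all sufficiently small complex $u$. We deduce Theorem \ref{thm:main} from an estimate of the connected correlators, which also gives the following.

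\begin{theorem}\label{thm:convergence}
Let $L$ be a framed oriented link and let $A\subset\C^\times$ be compact. There are $C,\epsilon>0$, depending only on $L$ and $A$, such that for all $a\in A$ and $g\ge0$:
\begin{itemize}
\item[(1)] $|F_g(\bk,\bj)|\le C^d\,(n-1)!\,d^{2g}$, where $d=k_1+\dots+k_n$;
\item[(2)] $\mF_g(\bt;a)$ converges absolutely when $|t_{k,j}|\le\epsilon^k$ for all $k$ and $j$, and satisfies $|\mF_g(\bt;a)|\le(2g)!$ there.
\end{itemize}
\end{theorem}

The argument has two steps. We first expand a connected correlator as a sum over smoothings of a cable of $L$. The cable has of the order of $d^2$ crossings, but only exponentially many smoothings contribute for given $g$ and $n$. We then pass from power sums to Schur functions by adding one box at a time, which amounts to an induction in the group algebra of the symmetric group.

\begin{remark}
(1) The conjecture in \cite{FGS}, where $(a,q)$ stands for our $(a^2,q^2)$, involves a further homological variable $t$ and places no restriction on $u$. We treat $t=-1$ and small $u$, and the remaining cases are not settled here. The evidence in \cite{FGS} comes from saddle point calculations with closed formulas for the figure-eight knot and the $(2,2p+1)$ torus knots. For the zero-framed figure-eight knot, the formula in \cite[Section 2.2]{FGS} gives $P_{(r)}(1,q)=1-(q^r-q^{-r})^2$. Hence the order $1/|\lambda|$ of the zero-free radius in Theorem \ref{thm:main}(1) cannot be improved.

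(2) The closest earlier result for arbitrary knots is that of Garoufalidis and L\^e \cite{GL}. Using Habiro's cyclotomic expansion, they obtained the asymptotics of the coloured Jones polynomial ($a=q^2$) at small complex angles to all orders. In that case the sequence converges, to the inverse of the Alexander polynomial, and the main point is a uniform upper bound. For fixed $a$ the exponential rate is in general non-zero, and a lower bound is needed as well.

(3) The relation \eqref{eq:def-y} between the curve and the disc amplitudes $\rho_k$ is the one predicted in \cite{AV}; see also \cite{GKS}. The algebraic side of the conjecture has recently been studied by Gaiotto, Kannagi and Sanjurjo \cite{GKSa} and by Webster and Zaimi \cite{WZ}, who relate the recurrences to knot contact homology. Hock and Shadrin \cite{HS} describe the correlators of torus knots by topological recursion on the augmentation curve. We do not address the identification of our curve with the augmentation curve.

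(4) At $\hbar=0$, the estimate \eqref{eq:content-product} reduces to the known identity $P_\lambda(a,1)=\sigma(a)^{|\lambda|}$ \cite{LP,Zhu}. Mironov, Morozov and Sleptsov \cite{MMS} expanded $P_\lambda$ around this point as a formal series in characters of symmetric groups.

(5) Garoufalidis, L\^e and Mari\~no \cite{GLM} proved 't~Hooft's conjecture for the perturbative Chern-Simons free energy of a closed $3$-manifold: all its genus-$g$ parts converge on a common disc. Their proof also rests on counting graphs of given genus. Theorem \ref{thm:convergence} is the counterpart for Wilson loops. The factor $d^{2g}$ is optimal up to a factor exponential in $g$, since the correlator $F(d)=(a^d-a^{-d})/(q^d-q^{-d})$ of $U$ has a pole at $\hbar=2\pi\sqrt{-1}/d$.
\end{remark}

\section{Estimate of connected HOMFLY-PT polynomials}\label{sec:states}
Let $E$ be an oriented link diagram with components $E_1,\dots,E_n$. For $B\subset\{1,\dots,n\}$, let $E_B$ be the subdiagram formed by the components $E_i$ with $i\in B$. The \emph{connected HOMFLY-PT polynomial} $\br{E}^\conn$ is defined recursively by
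\begin{equation}\label{eq:cumulant}
\br{E}=\sum_{\mP}\prod_{B\in\mP}\br{E_B}^\conn,
\end{equation}
where $\mP$ runs over the set partitions of $\{1,\dots,n\}$. We say that $E$ is \emph{cut into $M$ simple arcs} if we are given $M$ points away from the crossings, at least one on each component, such that none of the resulting arcs crosses itself and any two of them cross at most once. We write $\|c\|$ for the sum of the absolute values of the coefficients of a Laurent polynomial $c$.

\begin{proposition}\label{prop:states}
Let $E$ be a closed braid diagram with $b$ strands and $n$ components, cut into $M$ simple arcs. Then
\[
\br{E}^\conn=\sum_{m\in n-1+2\Z_{\ge0}}c_m(a)\,z^{m-1},\qquad
\|c_m\|\le 2^M\,32^b\,\frac{(2M^2)^m}{m!},
\]
where $c_m\in\Z[a^{\pm1}]$ involves only the powers $a^i$ with $|i|\le b$.
\end{proposition}

\begin{proof}
We begin by recalling Jaeger's state model \cite{Jaeger}; see also \cite{CP}. On each component, choose one of the cut points as a base point. The crossings and base points divide $E$ into edges. We order the edges first by component, and then along the orientation starting from the base point.

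For a set $S$ of crossings, let $E^S$ be the diagram obtained by the oriented smoothing of all crossings in $S$. We call its components \emph{circles} and denote their number by $\nu(S)$. We walk through $E^S$ by going once round each circle, starting with its earliest edge, and taking the circles in the order of their earliest edges. We call $S$ a \emph{state} if the walk first arrives at each crossing of $S$ along its under-strand. Let $\ov{E}{}^S$ be obtained from $E^S$ by switching those remaining crossings at which the walk first arrives along the under-strand. This is a descending diagram, so it represents an unlink. Denote its writhe by $w(S)$. Then
\begin{equation}\label{eq:state-sum}
\br{E}=\sum_{\text{$S$: state}}\varepsilon(S)\,z^{\sharp S}\,a^{w(S)}\,\delta^{\nu(S)},
\end{equation}
where $\varepsilon(S)$ is the product of the signs of the crossings in $S$. Indeed, perform the walk and apply $\br{E_\pm}=\br{E_\mp}\pm z\br{E_0}$ whenever a new crossing is reached along its under-strand. The leaves of the resulting binary tree are the diagrams $\ov{E}{}^S$, and $\br{\ov{E}{}^S}=a^{w(S)}\delta^{\nu(S)}$.

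By the Morton-Franks-Williams inequality \cite{Morton:Seifert,FW}, the framed polynomial of a closed braid diagram with $b$ strands involves only the powers $a^i$ with $|i|\le b$. Applying this to $\ov{E}{}^S$, we get
\begin{equation}\label{eq:MFW}
|w(S)|+\nu(S)\le b.
\end{equation}

Next we identify the connected part of \eqref{eq:state-sum}. Let $\Gamma(S)$ be the graph whose vertices are $E_1,\dots,E_n$ and whose edges are the crossings in $S$. Suppose that $\{1,\dots,n\}=B\sqcup B'$ and that no crossing of $S$ involves both $E_B$ and $E_{B'}$. Each circle then lies in $E_B$ or in $E_{B'}$, and the walk restricts to the walks for these two subdiagrams. Hence $S$ is a state if and only if both of its parts are states. Moreover $\nu$ is additive. So is $w$, because the crossings between the two parts of $\ov{E}{}^S$ contribute twice the linking number of two sublinks of an unlink. The summands of \eqref{eq:state-sum} therefore factorize over the connected components of $\Gamma(S)$. Comparing with \eqref{eq:cumulant}, we see that $\br{E}^\conn$ is the part of \eqref{eq:state-sum} in which $\Gamma(S)$ is connected.

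Finally we count these states. Let $\Gamma(S)$ be connected and put $\nu=\nu(S)$. The graph whose vertices are the circles of $E^S$ and whose edges are the crossings in $S$ is also connected. Indeed, either condition says that the link becomes a connected space when the two points over each crossing of $S$ are identified. Choose a spanning tree $S''\subset S$ of the latter graph, and put $S'=S\setminus S''$ and $m=\sharp S'$. Undoing the $\nu-1$ smoothings in $S''$ merges all the circles, so $E^{S'}$ is a single circle. Each smoothing changes the number of components by $\pm1$, and thus $m\in n-1+2\Z_{\ge0}$. The contribution of $S$ to \eqref{eq:state-sum} is
\begin{equation}\label{eq:weight}
\pm z^{m-1}a^{w(S)}(a-a^{-1})^{\nu}.
\end{equation}
For given $m$ and $\nu$, we bound the number of pairs $(S',S'')$ as follows.
\begin{itemize}
\item The diagram $E$ has at most $M^2/2$ crossings, so there are at most $(M^2/2)^m/m!$ choices for $S'$.
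\item The circle $E^{S'}$ is made of $M+2m$ pieces of the simple arcs, and $S''$ defines $\nu-1$ chords on it. There are at most $2^{2(\nu-1)+M+2m}$ ways to specify how many endpoints of chords lie on each piece.
\item No two chords interlace. Otherwise, smoothing these two would leave a single circle, and the other $\nu-3$ smoothings would produce at most $\nu-2$ circles. So the chords form a non-crossing pairing of their endpoints, and there are at most $4^{\nu-1}$ such pairings.
\end{itemize}
These data tell us, for each chord, which two simple arcs contain its endpoints. They determine $S''$, since two simple arcs cross at most once. The number of states with given $m$ and $\nu$ is therefore at most $2^M16^{\nu-1}(2M^2)^m/m!$. The proposition now follows from \eqref{eq:MFW}, \eqref{eq:weight} and $\sum_{\nu=1}^b2^\nu16^{\nu-1}\le32^b$.
\end{proof}

\section{Cabling and convergence of the free energy}\label{sec:cabling}
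We now apply Proposition \ref{prop:states} to satellites of $L$.

\begin{proposition}\label{prop:correlator}
Let $A\subset\C^\times$ be compact. There is a constant $C\ge1$, depending only on $L$ and $A$, such that for all $a\in A$ and all $(\bk,\bj)$ with $d=k_1+\dots+k_n$, the function $\hbar^{2-n}F(\bk,\bj)$ is even and holomorphic on the disc $|\hbar|\le1/d$, and satisfies there
\begin{equation}\label{eq:correlator}
|\hbar^{2-n}F(\bk,\bj)|\le C^d\,(n-1)!.
\end{equation}
\end{proposition}

\begin{proof}
Let $\tau_1,\dots,\tau_{k-1}$ be the standard generators of the braid group on $k$ strands. For $0\le i\le k-1$, let $\beta_{k,i}$ be the closure of $\tau_1\cdots\tau_i\tau_{i+1}^{-1}\cdots\tau_{k-1}^{-1}$ in the annulus. It is a single closed curve, and any two strands of this braid cross at most once. We use Aiston's formula for the power sums (see \cite{Morton:power,MM}):
\begin{equation}\label{eq:Aiston}
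[k]\,p_k=\sum_{i=0}^{k-1}\beta_{k,i}.
\end{equation}

Present $L$ as a closed braid, with $b_0$ strands and $\gamma$ crossings, whose blackboard framing is the given one. This can be arranged by conjugations and stabilizations. Given $(\bk,\bj)$ and integers $0\le i_l<k_l$, let $E$ be the satellite diagram in which $L_j$ is decorated by the product of the $\beta_{k_l,i_l}$ with $j_l=j$. It has $n$ components, and $E_B$ is the satellite associated with the indices $l\in B$. By the Cauchy identity, $Z_L$ is obtained by decorating each $L_j$ with $\exp(\sum_kp_kt_{k,j}/k)$. Hence the exponential formula, \eqref{eq:cumulant} and \eqref{eq:Aiston} give
\begin{equation}\label{eq:F-cable}
F(\bk,\bj)=\frac{1}{[k_1]\cdots[k_n]}\sum_{i_1,\dots,i_n}\br{E}^\conn.
\end{equation}

The diagram $E$ is a closed braid with at most $b_0d$ strands. Its crossings lie in $\gamma$ grids, which come from the crossings of $L$ and have at most $2d$ strands each, and in $n$ boxes, which contain the braids of the patterns and have $d$ strands in total. Cutting every strand where it enters a grid or a box, we cut $E$ into at most $M=(2\gamma+1)d$ simple arcs.

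Let $|\hbar|\le1/d$. Then $|\hbar|/2\le|z|\le2|\hbar|$. For $k\le d$, each of the $k$ terms of $[k]=q^{k-1}+q^{k-3}+\dots+q^{1-k}$ is within $e^{1/2}-1<2/3$ of $1$, so that $|[k]|\ge k/3$. Since $z$ is odd and $[k]$ is even in $\hbar$, Proposition \ref{prop:states} and \eqref{eq:F-cable} show that $\hbar^{2-n}F(\bk,\bj)$ is even and holomorphic. The sum in \eqref{eq:F-cable} has $k_1\cdots k_n$ terms. With $R=\max_{a\in A}\max(|a|,|a|^{-1})$, we therefore obtain
\begin{align*}
|\hbar^{2-n}F(\bk,\bj)|
&\le6^n\,2^M(32R)^{b_0d}\sum_{m\ge n-1}\frac{(2M^2)^m}{m!}|z|^{m-n+1}\\
&\le6^n\,2^M(32R)^{b_0d}\,\frac{(2M^2)^{n-1}}{(n-1)!}\,e^{4M^2/d}.
\end{align*}
Now use $M^{n-1}\le(n-1)!\,e^M$, $n\le d$ and $M=(2\gamma+1)d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:convergence}]
Part (1) is Cauchy's estimate for \eqref{eq:correlator} on the circle $|\hbar|=1/d$. Since $d^{2g}\le(2g)!\,e^d$, for $|t_{k,j}|\le\epsilon^k$ the series $\mF_g$ is dominated by
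\[
(2g)!\sum_{n\ge1}\Bigl(\ell\sum_{k\ge1}(eC\epsilon)^k\Bigr)^n.
\]
This is at most $(2g)!$ when $\epsilon$ is small, which proves (2).
\end{proof}

The same estimate bounds the BPS numbers of Labastida, Mari\~no, Ooguri and Vafa \cite{OV,LMV}. For a zero-framed knot $K$, these are defined, up to sign conventions, by
\[
\log Z_K=\sum_{k\ge1}\frac1k\,\Phi(a^k,q^k;t_k,t_{2k},\dots),\qquad
z^2\Phi=\sum_{\lambda,g,Q}N_{\lambda,g,Q}\,z^{2g}a^Q\,s_\lambda\big|_{p_k=\hat t_k},
\]
where $\hat t_k=(q^k-q^{-k})t_k$. Liu and Peng \cite{LP} proved that such an expansion exists, that it has finitely many terms for each $\lambda$, and that $N_{\lambda,g,Q}\in\Z$. Let $\chi_\lambda$ be the irreducible character of the symmetric group associated with $\lambda$, and let $\dim\lambda$ be its degree.

\begin{corollary}
There is a constant $C$, depending only on $K$, such that $|N_{\lambda,g,Q}|\le C^d(2d)^{2g}\dim\lambda$, where $d=|\lambda|$.
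\end{corollary}

\begin{proof}
Let $|a|=1$ and $0<|\hbar|\le1/d$, and let $C$ change from line to line. By \eqref{eq:correlator}, a monomial $t_{k_1}\cdots t_{k_n}$ with $\sum k_i=d$ has coefficient bounded by $C^d|\hbar|^{n-2}$ in $\log Z_K$. The same holds for $\Phi$ by M\"obius inversion, because $k^n\le k^{d/k}\le2^d$ when $k$ divides every $k_i$. Since $|q^{k_i}-q^{-k_i}|\ge|\hbar|/6$, the coefficient of $\hat t_{k_1}\cdots\hat t_{k_n}$ in $z^2\Phi$ is bounded by $C^d$. There are at most $2^d$ such monomials and $|\chi_\lambda|\le\dim\lambda$. Hence $|\sum_{g,Q}N_{\lambda,g,Q}z^{2g}a^Q|\le C^d\dim\lambda$. Now apply Cauchy's estimate on the torus $|a|=1$, $|z|=1/(2d)$.
\end{proof}

\section{Symmetric groups and sums over set partitions}\label{sec:symmetric}
In this section $K$ is a framed knot, and we prove Theorem \ref{thm:main}. Until the last subsection, we assume that $a$ lies in a compact set $A\subset\C^\times$ on which $\rho_1=(a-a^{-1})\sigma(a)$ does not vanish.

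\subsection{A central element of the group algebra}
Fix $d\ge1$ and let $|\hbar|\le1/d$. For $I\subset\{1,\dots,d\}$, let $\fS_I\subset\fS_d$ be the group of permutations of $I$. We equip $\C[\fS_d]$ with the $\ell^1$-norm $\|\cdot\|$. This norm is submultiplicative and dominates the operator norm in every unitary representation.

For a non-empty set $B$ and $\pi\in\fS_B$ with cycle lengths $k_1,\dots,k_n$, counting the fixed points in $B$, put $F_B(\pi)=F(k_1,\dots,k_n)$. Define
\[
\omega_B=\hbar^{\sharp B}\sum_{\pi\in\fS_B}F_B(\pi)\,\pi,\qquad
T_I=\sum_{\mP}\prod_{B\in\mP}\omega_B,
\]
where $\mP$ runs over the set partitions of $I$ and $T_\emptyset=1$. The factors in each product commute, and $T_I$ is central in $\C[\fS_I]$. By Proposition \ref{prop:correlator}, these elements are holomorphic in $\hbar$. Separating the block that contains a given $i\in I$, we get
\begin{equation}\label{eq:recursion}
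T_I=\sum_{i\in B\subset I}\omega_B\,T_{I\setminus B}.
\end{equation}

Let $p_\pi$ be the product of power sums given by the cycle type of $\pi\in\fS_d$. By the exponential formula, the coefficient of $\pi$ in $T_{\{1,\dots,d\}}$ is $\hbar^dW_K(p_\pi)$. The Frobenius formula $s_\lambda=\frac{1}{d!}\sum_\pi\chi_\lambda(\pi)p_\pi$ then shows that $T_{\{1,\dots,d\}}$ acts on the irreducible representation $\lambda$ of $\fS_d$ by the scalar
\begin{equation}\label{eq:eigenvalue}
V_\lambda=\frac{\hbar^d\,d!}{\dim\lambda}\,W_K(s_\lambda).
\end{equation}

With $v$ as in \eqref{eq:def-y}, put
\[
Y(u)=\frac{u}{v(a,u)}=\sum_{m\ge0}Y_mu^m,\qquad G(u)=\frac{1}{Y(u)}=\sum_{m\ge0}G_mu^m.
\]
Dividing the equation for $v$ by $v=uG(u)$ gives
\begin{equation}\label{eq:functional}
Y(u)=\sum_{k\ge0}\rho_{k+1}\,u^k\,G(u)^k.
\end{equation}
By Theorem \ref{thm:convergence}(1) and the implicit function theorem, $Y$ and $G$ are holomorphic near $A\times\{u=0\}$. We can thus choose $C_1\ge1$, at least as large as the constant in Proposition \ref{prop:correlator}, such that on $A$
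\begin{equation}\label{eq:coefficients}
|\rho_k|\le C_1^k,\qquad|Y_m|\le C_1^{m+1},\qquad|G_m|\le C_1^{m+1}.
\end{equation}

For $\sharp B=k$, let $\zeta_B$ be the sum of all $k$-cycles in $\fS_B$, and write
\[
\omega_B=\hbar^{k-1}\rho_k\,\zeta_B+\omega'_B.
\]
We claim that
\begin{equation}\label{eq:remainder}
\|\omega_B'\|\le2C_1|\hbar|^2\quad(k=1),\qquad
\|\omega_B'\|\le3\,k!\,(C_1|\hbar|)^k\quad(k\ge2).
\end{equation}
The function $\hbar F(k)-\rho_k$ is even, vanishes at $\hbar=0$, and is bounded by $2C_1^k$ on $|\hbar|\le1/k$. By the Schwarz lemma it is bounded by $2C_1^k(k|\hbar|)^2\le2C_1^kk|\hbar|$. This settles the case $k=1$, and shows that the $(k-1)!$ cycles of length $k$ contribute at most $2\,k!\,(C_1|\hbar|)^k$. A permutation with $n\ge2$ cycles has coefficient bounded by $C_1^k|\hbar|^{k+n-2}(n-1)!\le(C_1|\hbar|)^k$, since $(n-1)!\le k^{n-2}$. This proves \eqref{eq:remainder}.

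\subsection{Estimates for a single box}
For $i\in I$, let $X_{I,i}=\sum_{j\in I\setminus\{i\}}(i\;j)$ be the Jucys-Murphy element. Its norm is at most $d$.

\begin{proposition}\label{prop:ratio}
There are $D,\epsilon>0$, depending only on $C_1$, such that the following holds when $|\hbar|d\le\epsilon$. Every $T_I$ is invertible, and for $i\in I$ the element $R_{I,i}=T_I\,T_{I\setminus\{i\}}^{-1}$ satisfies
\begin{equation}\label{eq:ratio}
\|R_{I,i}-Y(\hbar X_{I,i})\|\le D|\hbar|^2d.
\end{equation}
\end{proposition}

The proof is a non-commutative version of the classical induction on ratios of polymer partition functions \cite{GK,Dobrushin}. Given $i\in I$ and a sequence $J=(j_1,\dots,j_k)$ of distinct elements of $I\setminus\{i\}$, we write $I_l=I\setminus\{i,j_1,\dots,j_{l-1}\}$ for $1\le l\le k+1$. Below, $\sum_J$ denotes the sum over all such sequences of length $k$.

\begin{lemma}\label{lem:cycles}
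Let $k,m_1,\dots,m_k\ge0$ and $n=k+m_1+\dots+m_k$. Then
\[
\Bigl\|\sum_J(i\;j_1\,\cdots\,j_k)\,X_{I_k,j_k}^{m_k}\cdots X_{I_1,j_1}^{m_1}-X_{I,i}^n\Bigr\|
\le n(n-1)\,d^{n-1}.
\]
\end{lemma}

\begin{proof}
Expand the Jucys-Murphy elements. Each of the two expressions becomes a sum of permutations indexed by a subset of $(I\setminus\{i\})^n$. In the first, the index consists of $j_1,\dots,j_k$ followed by the letters chosen in the Jucys-Murphy elements. In both cases the subset contains all sequences with distinct entries.

Multiplying a cycle by a transposition that joins one of its letters to a new letter gives a cycle. Hence a sequence with distinct entries gives an $(n+1)$-cycle through $i$. The resulting map from such sequences to such cycles is $\fS_{I\setminus\{i\}}$-equivariant. Its source and target are either both empty or both transitive, and they have the same cardinality, so it is a bijection. These terms therefore cancel. Each expression has at most $\binom n2d^{n-1}$ other terms.
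\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ratio}]
Put $\theta=|\hbar|d\le\epsilon$ and $\eta=|\hbar|^2d\le\epsilon^2$. We require $\epsilon\le1/(8C_1^2)$ and $D\epsilon^2\le1/(4C_1)$; the constants are chosen at the end. By \eqref{eq:coefficients}, $Y(\hbar X_{I,i})$ and its inverse $G(\hbar X_{I,i})$ have norm at most $2C_1$. Thus \eqref{eq:ratio} implies that $R_{I,i}$ is invertible, with
\begin{equation}\label{eq:inverse}
\|R_{I,i}^{-1}\|\le4C_1,\qquad\|R_{I,i}^{-1}-G(\hbar X_{I,i})\|\le8C_1^2D\eta.
\end{equation}

We argue by induction on $\sharp I$, the case $I=\emptyset$ being trivial. Assume the statement for all proper subsets of $I$. It suffices to prove \eqref{eq:ratio}, since $T_I=R_{I,i}T_{I\setminus\{i\}}$ is then invertible. For $B=\{i,j_1,\dots,j_k\}$ we have the telescoping product
\[
T_{I\setminus B}\,T_{I\setminus\{i\}}^{-1}=R_{I_k,j_k}^{-1}\cdots R_{I_1,j_1}^{-1},
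\]
and \eqref{eq:inverse} applies to each factor. By \eqref{eq:recursion},
\begin{equation}\label{eq:R-expansion}
\begin{split}
R_{I,i}={}&\sum_{k\ge0}\rho_{k+1}\hbar^k\sum_J(i\;j_1\,\cdots\,j_k)\,R_{I_k,j_k}^{-1}\cdots R_{I_1,j_1}^{-1}\\
&+\sum_{i\in B\subset I}\omega'_B\,T_{I\setminus B}\,T_{I\setminus\{i\}}^{-1}.
\end{split}
\end{equation}
We turn the right-hand side into $Y(\hbar X_{I,i})$ in three steps. The constants $C_2$ and $C_3$ below depend only on $C_1$.
\begin{itemize}
\item We discard the second line. There are at most $d^k/k!$ sets $B$ of size $k+1$ containing $i$. By \eqref{eq:remainder}, the error is at most
\[
2C_1|\hbar|^2+3C_1|\hbar|\sum_{k\ge1}(k+1)(4C_1^2\theta)^k\le C_2\eta.
\]
\item We replace each $R_{I_l,j_l}^{-1}$ by $G(\hbar X_{I_l,j_l})$. There are at most $d^k$ sequences $J$. By \eqref{eq:inverse}, the error is at most
\[
8C_1^2D\eta\sum_{k\ge1}k\,C_1^{k+1}(4C_1)^{k-1}\theta^k.
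\]
This is at most $D\eta/2$ once $\epsilon$ is small in terms of $C_1$.
\item We expand each $G$ as a power series and apply Lemma \ref{lem:cycles} to each term. By \eqref{eq:functional}, the result is $Y(\hbar X_{I,i})$. For given $n$ there are at most $2^n$ tuples $(k;m_1,\dots,m_k)$, and $|\rho_{k+1}G_{m_1}\cdots G_{m_k}|\le C_1^{2n+1}$. The error is thus at most
\[
\sum_{n\ge2}2^nC_1^{2n+1}n^2|\hbar|^nd^{n-1}
=\eta\sum_{n\ge2}2^nC_1^{2n+1}n^2\theta^{n-2}\le C_3\eta.
\]
\end{itemize}
Take $D=2(C_2+C_3)$, and then take $\epsilon$ small enough to meet all the requirements above. The total error is at most $D\eta$, as required.
\end{proof}

\subsection{Sums over boxes and proof of Theorem \ref{thm:main}}
Let $\lambda$ be a partition of $d$, obtained from $\lambda^-$ by adding a box of content $c$. In the representation $\lambda$ of $\fS_d$, consider the summand $\lambda^-$ of its restriction to $\fS_{d-1}$. By the theorem of Jucys and Murphy (see \cite{OkV}), $X_{\{1,\dots,d\},d}$ acts on this summand by the scalar $c$. Proposition \ref{prop:ratio} and \eqref{eq:eigenvalue} therefore show that $V_\lambda$ and $V_{\lambda^-}$ are non-zero and that
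\[
|V_\lambda/V_{\lambda^-}-Y(\hbar c)|\le D|\hbar|^2d
\]
when $|\hbar|d\le\epsilon$. Recall also that $1/(2C_1)\le|Y(\hbar c)|\le2C_1$.

We apply this both to $K$ and to $U$. For $U$ we have $\rho_k=(a^k-a^{-k})/k$, and hence $v=(e^u-1)/(ae^u-a^{-1})$. Thus $y$ is the quotient of the functions $Y$ for $K$ and $U$, while $P_\lambda$ is the quotient of the corresponding scalars $V_\lambda$. We conclude that there are $C_4,\epsilon>0$ such that, for $|\hbar||\lambda|\le\epsilon$,
\begin{equation}\label{eq:one-box}
P_\lambda\ne0,\qquad
\left|\frac{P_\lambda}{P_{\lambda^-}\;y(a,\hbar c)}-1\right|\le C_4|\hbar|^2|\lambda|.
\end{equation}
In particular $P_\lambda(a,1)=\sigma(a)^{|\lambda|}$, identically in $a$.

So far the points $a=\pm1$ were excluded. Suppose that one of them lies in the set $A$ of Theorem \ref{thm:main}. Let $\Delta$ be a small closed disc centred at that point, containing no zero of $\sigma$. We know \eqref{eq:one-box} for $a\in\partial\Delta$. Since $P_\lambda$ is a Laurent polynomial, the argument principle shows that the number of its zeros $a\in\Delta$ is constant for $|\hbar||\lambda|\le\epsilon$. This number is zero at $\hbar=0$, so $P_\lambda$ does not vanish on $\Delta$.

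Now put $\hbar=u/r$ with $|u|\le\epsilon/2$ and let $r\to\infty$. By \eqref{eq:one-box}, the functions $(P_{(r+1)}/P_{(r)})^{\pm1}$ converge uniformly to $y(a,u)^{\pm1}$ for $a\in\partial\Delta$. By the maximum principle they converge uniformly for $a\in\Delta$. The Taylor coefficients in $u$ of the limits agree with those of $y^{\pm1}$ on $\partial\Delta$, and hence on $\Delta$. So $y$ is holomorphic and nowhere zero there as well. After shrinking $\epsilon$, the maximum principle extends the inequality in \eqref{eq:one-box} to $\Delta$. We have thus established \eqref{eq:one-box} on every compact set $A\subset\C^\times$ containing no zero of $\sigma$.

Shrink $\epsilon$ so that $C_4\epsilon^2\le1/2$. Taking logarithms in \eqref{eq:one-box} and adding the boxes of $\lambda$ one at a time, we obtain Theorem \ref{thm:main}(1). For (3), fix a small $u$ and put $\hbar=u/r$, so that $q^r=e^{u/2}$. By \eqref{eq:one-box}, $P_{(r+j)}/P_{(r)}\to y(a,u)^j$ as $r\to\infty$. Dividing the recurrence by $P_{(r)}$ and passing to the limit proves (3).

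It remains to prove (2). Expand
\[
\log P_{r\mu}(a,q)=\sum_{n\ge0}f_n(r)\,\hbar^n.
\]
By (1), the left-hand side is $O(r)$ on the disc $|\hbar|\le\epsilon/(r|\mu|)$. Cauchy's estimate gives a constant $C_5\ge1$, depending only on $K$, $A$ and $\mu$, such that
\begin{equation}\label{eq:fn}
|f_n(r)|\le(C_5r)^{n+1}\qquad\text{for all integers $n,r\ge0$.}
\end{equation}

We claim that $f_n(r)$ is a polynomial in $r$ of degree at most $n+1$. This is clear for $n=0$. Let $n\ge1$ and suppose first that $a\ne\pm1$. The scalar $\omega=\omega_{\{i\}}=\hbar F(1)$ equals $\rho_1\ne0$ at $\hbar=0$. Separating the singleton blocks in the definition of $T_{\{1,\dots,d\}}$ gives
\[
V_\lambda=\omega^d\sum_{k\ge0}\binom dk\frac{\chi_\lambda(T'_k)}{\dim\lambda},
\qquad T_k'=\omega^{-k}\sum_{\mP}\prod_{B\in\mP}\omega_B,
\]
where $\mP$ runs over the set partitions of $\{1,\dots,k\}$ without singletons. Since $\omega_B=O(\hbar^{\sharp B-1})$, only the terms with $k\le2n$ affect the coefficients up to $\hbar^n$. For $\pi\in\fS_k$, the function $\lambda\mapsto\binom{|\lambda|}{k}\chi_\lambda(\pi)/\dim\lambda$, taken to be zero when $|\lambda|<k$, is a polynomial in the parts of $\lambda$ on partitions with a bounded number of rows \cite{KO}. Applying this to $K$ and $U$ and taking formal logarithms, we see that $f_n(r)$ is a polynomial. Its degree is at most $n+1$ by \eqref{eq:fn}. In other words, its finite differences of order $n+2$ vanish, and this property extends to $a=\pm1$ by continuity. The claim follows.

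Put $N=n+1$. Since $f_n(0)=0$, we can write
\[
f_n(r)=\sum_{k=0}^nf_{n,k}\,r^{N-k}.
\]
On the complex circle $|r|=N$, the Lagrange basis polynomials for the nodes $0,1,\dots,N$ have absolute values adding up to at most $\sum_j(2N)^N/(j!\,(N-j)!)\le12^N$. By \eqref{eq:fn}, $|f_n|\le(12C_5N)^N$ on that circle, and therefore
\begin{equation}\label{eq:fnk}
|f_{n,k}|\le(12C_5)^NN^k.
\end{equation}
Moreover, for integers $r\ge1$ and $1\le l\le n$,
\begin{equation}\label{eq:tail}
\Bigl|f_n(r)-\sum_{k<l}f_{n,k}\,r^{N-k}\Bigr|\le N\,(12C_5)^NN^l\,r^{N-l}.
\end{equation}
If $r\ge N$, this follows by applying \eqref{eq:fnk} to the terms with $k\ge l$. If $r\le N$, it follows by applying \eqref{eq:fn} to $f_n(r)$ and \eqref{eq:fnk} to the terms with $k<l$.

Let $C=72C_5$ and define
\[
S_k(a,u)=\sum_{n\ge k}f_{n,k}\,u^{n+1-k}.
\]
Since $N^k\le3^Nk!$, the estimate \eqref{eq:fnk} shows that $S_k$ converges and is bounded by $C^kk!$ for $|u|\le1/(2C)$. Suppose that $u=\hbar r$ satisfies $|u|\le\min(1/(2C),\epsilon/|\mu|)$. By \eqref{eq:tail} and $N\le2^N$,
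\[
\Bigl|\log P_{r\mu}-\sum_{k<l}\hbar^{k-1}S_k(a,u)\Bigr|
\le l!\,|\hbar|^{l-1}\sum_{N>l}C^N|u|^{N-l}\le C^l\,l!\,|\hbar|^{l-1}.
\]
Taking $l=1$, we see that $\hbar\log P_{r\mu}\to S_0(a,u)$ as $r\to\infty$ with $u$ fixed. On the other hand, the contents in the $i$th row of $r\mu$ are $1-i,\dots,r\mu_i-i$. So \eqref{eq:content-product} expresses $\hbar\log P_{r\mu}$, up to $O(\hbar)$, as a sum of Riemann sums, whose limit is $\sum_i\int_0^{\mu_iu}\log y(a,u')\,du'$. This proves Theorem \ref{thm:main}(2).

\end{document}
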